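\documentclass[10pt,pra,aps,twocolumn,floatfix]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ev}[2]{\langle #1|#2|#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}

\title{Exact No-go Theorem of Purification with a Relaxing Reset Qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The no-go theorem of purification limits heat-bath algorithmic cooling of $n$ qubits to the polarization $2^{n-2}\epsilon_R$, where $\epsilon_R$ is the polarization of the reset qubit. The theorem assumes that every reset runs to completion. Here we remove this assumption and allow arbitrary unitary control while the reset qubit relaxes with time constants $T_1$ and $T_2$. We find the exact cooling limit for every number of qubits, bath temperature and pair of relaxation times. It is $2^{n-2}\epsilon_*$, where the two-qubit limit $\epsilon_*$ is the supremum of an explicit function of three variables. The known limit survives if and only if $T_2\leq\frac43T_1$, whatever the temperature. Above this threshold, unitary gates and free relaxation purify even a two-qubit system beyond the polarization of the bath. The gain obeys $\epsilon_*\leq\sqrt{3/2}\,\epsilon_R$, and the constant is optimal.
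\end{abstract}
\maketitle

Quantum computers and sensors consume pure states, whereas thermal equilibrium supplies mixed ones. The gap is especially wide for spin systems, whose equilibrium polarization is very small. It is therefore important to know how much purity can be obtained from a given heat-bath by controlling the system alone.

Heat-bath algorithmic cooling (HBAC) addresses this question by moving entropy onto a quickly relaxing qubit, which then releases it to the bath. The compression step goes back to Schulman and Vazirani \cite{SV}, and the bath was added by Boykin et al.\ \cite{Boykin}. Schulman, Mor and Weinstein identified the best way to alternate the two steps, the partner pairing algorithm (PPA), and proved that it has a cooling limit \cite{SMW}. The value of the limit was obtained by Raeisi and Mosca \cite{RM} and by Rodr\'iguez-Briones and Laflamme \cite{RBL}. For $n$ qubits, one of which is reset to the polarization $\epsilon_R$, it is $2^{n-2}\epsilon_R$.

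In \cite{Raeisi}, Raeisi derived this limit from a no-go theorem, which is related to an earlier bound of Allahverdyan et al.\ \cite{Allah}. The theorem says that a unitary acting on a target qubit and an uncorrelated auxiliary system cannot raise the polarization of the target above both initial polarizations. Bounds on the whole spectrum were given by Clivaz et al.\ \cite{Clivaz} and Taranto et al.\ \cite{Taranto}. Most recently, Mishra and Senthilkumar described the states reachable from an arbitrary initial spectrum \cite{MS}, building on \cite{RM}. In all of these results, the system that carries the entropy away is completely refreshed after each use.

The limit is known to move if a new physical resource is supplied. Examples are cross-relaxation \cite{NOE}, engineered thermalization \cite{ALP}, postselection \cite{GH}, additional noise \cite{FAR} and reset states with coherence \cite{Soldati}.

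However, the original apparatus already offers more than these bounds take into account. A reset takes time, and gates can be applied before it is over. Bergholm, Wilhelm and Schulte-Herbr\"uggen studied $n$ controlled qubits of which one relaxes \cite{BWS}. They showed that every state can be approached at zero temperature. At finite temperature they observed that their scheme includes the PPA, and left the reachable set undetermined. Later work has treated models restricted to diagonal states \cite{Dirr,vomEnde} and general criteria for reachability and coolability \cite{Malvetti}. To our knowledge, the cooling limit of this setting has not been found, even for two qubits.

Here we find this limit for all $n$ and all temperatures. For $T_2\leq\frac43T_1$, we show that the no-go theorem and the HBAC limit hold against every time-dependent control. For $T_2>\frac43T_1$, both can be exceeded, and we give the tight bounds that replace them. Reference \cite{Raeisi} asked which practical non-unitary operations can improve on HBAC, and by how much. Our results answer this for the relaxation of the reset qubit itself.

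We begin with the notation and the model. We then describe an algorithm that interrupts the reset. Next we prove a bound for two qubits and extend it to any dimension, which is the main technical step. Finally, we compare the resulting limit with that of HBAC. The appendices show that the bounds are tight.

\subsubsection*{Notation}

The system consists of a computation element of dimension $D\geq2$ and one reset qubit. For $n$ qubits in total, $D=2^{n-1}$. As in \cite{Raeisi}, the computation element is isolated from the bath, and the polarization of a qubit is half the logarithm of the ratio of its larger to its smaller eigenvalue. We fix $0<\epsilon_R<\infty$ and write
\begin{equation}
r=e^{2\epsilon_R},\quad z=\tanh\epsilon_R,\quad \rho_R=\frac{\diag(r,1)}{r+1}.
\end{equation}

The reset qubit relaxes to $\rho_R$ according to the Bloch equations. Let $L=I\otimes\ket0\bra1$ and $\mathcal D[J]\rho=J\rho J^\dagger-\frac12\{J^\dagger J,\rho\}$. In suitable units of time,
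\begin{align}
\dot\rho&=-i[H(t),\rho]+\mathcal L\rho,\label{eq:master}\\
\mathcal L&=r\,\mathcal D[L]+\mathcal D[L^\dagger]+\gamma\,\mathcal D[LL^\dagger],\nonumber
\end{align}
where $\gamma\geq0$ is the rate of pure dephasing. The longitudinal and transverse relaxation times satisfy
\begin{equation}\label{eq:T2}
\frac{T_2}{T_1}=\frac{2(r+1)}{r+1+\gamma},
\end{equation}
so the model covers the whole physical range $0<T_2\leq2T_1$.

A \emph{protocol} is a finite sequence of instantaneous unitary gates and periods of evolution under equation (\ref{eq:master}), with any continuous Hamiltonian $H(t)$ on the whole system. A state is \emph{reachable} if protocols can approximate it arbitrarily well. A long wait produces the complete reset $\rho\mapsto\Tr_R(\rho)\otimes\rho_R$, so HBAC is included.

We write $S_k(\rho)$ for the sum of the $k$ largest eigenvalues of $\rho$. By Ky Fan's principle, this is the maximum of $\Tr P\rho$ over projectors of rank $k$, and every maximizer commutes with $\rho$ \cite{Bhatia}. The majorization $\rho\prec\rho'$ means that $S_k(\rho)\leq S_k(\rho')$ for all $k$. By Uhlmann's theorem, it holds exactly when $\rho$ is a mixture of unitary conjugates of $\rho'$ \cite{NC}.

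The eigenvalues of a state $\sigma$ of the computation element are denoted by $\sigma_1\geq\dots\geq\sigma_D$. Following \cite{MS}, we call $\sigma$ \emph{$R$-separated} if $\sigma_j\geq R\sigma_{j+1}$ for all $j<D$.

Finally, a bar denotes the complement, $\bar x=1-x$. For a matrix $M\geq0$, we write $\|M\|$ for the largest eigenvalue and
\begin{equation}
\mu(M)=\Tr M-\|M\|=\min_{\|v\|=1}\big(\Tr M-\ev vM\big)
\end{equation}
for the sum of the others. The second form shows that $\mu$ is monotone in $M$.

\subsubsection*{Interrupted-reset algorithm}

A small example shows why an incomplete reset can help. Take $T_2=2T_1$, with one target qubit and the reset qubit both in the state $\rho_R$. By the no-go theorem, no sequence of compressions and complete resets can improve the target.

Apply a CNOT gate that writes the parity of the two qubits into the target. The even branch has probability $w=(1+z^2)/2$, and in it the unnormalized Bloch vector of the reset qubit has length $z$. In the odd branch this vector is zero. If we simply waited, the odd branch would gain exactly what the even branch loses.

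Instead, we first tilt the Bloch vector of the even branch by the angle $\arccos w$. Its longitudinal component is now $wz$, which is the equilibrium value, and the rest is stored in the slowly decaying transverse component. We wait for a time $\tau$, and set $\nu=1-e^{-\tau/T_1}$. The lengths in the even and odd branches become
\[
z\sqrt{1-(1-w^2)\nu}\quad\text{and}\quad z(1-w)\nu .
\]
We then realign the even branch and swap the two qubits, so that the Bloch vector of the target has the sum of these lengths. The choice $\nu=(3+w)/(4+4w)$ gives
\begin{equation}\label{eq:example}
\tanh\epsilon_T^{out}=\left[1+\frac{(1-w)^2}{4(1+w)}\right]\tanh\epsilon_R .
\end{equation}
The target is thus purer than the reset state at every temperature. At high temperature the factor is $25/24$.

Algorithm \ref{alg} applies the same idea to a general computation element. It selects two adjacent levels, applies a gate $V$ to these levels and the reset qubit, waits, and undoes the gate. The gate acts as the identity on all other levels. The inputs $V$, $\tau$ and $R$ are chosen in Appendix \ref{app:attain}.

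\begin{algorithm}[t]
\SetArgSty{textnormal}
\SetKwInOut{Input}{Input}
\DontPrintSemicolon
\Input{State $\sigma\otimes\rho_R$, gate $V$, waiting time $\tau$, ratio $R$, tolerance $\delta$}
Diagonalize and sort $\sigma$\;
\While{$\sigma_{j+1}-\sigma_j/R>\delta$ for some $j$}{
Apply $V$ to levels $j,j+1$ and the reset qubit\;
Wait for the time $\tau$, then apply $V^\dagger$\;
Reset completely\;
Diagonalize and sort $\sigma$\;
}
\caption{Interrupted-reset cooling}\label{alg}
\end{algorithm}

\subsubsection*{Limitations of control during relaxation}

To bound all protocols, we study the flow of probability into the subspace of the largest eigenvalues. Describing a controlled open system through its eigenvalues is a standard approach \cite{STK,Malvetti}.

Let $P$ be a projector and $Q=I-P$. With $B=PLQ$, $C=QLP$ and $E=PLL^\dagger Q$, define
\begin{equation}\label{eq:M}
\begin{aligned}
M_+&=rB^\dagger B+CC^\dagger+\gamma E^\dagger E,\\
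M_-&=BB^\dagger+rC^\dagger C+\gamma EE^\dagger .
\end{aligned}
\end{equation}
These act on the ranges of $Q$ and $P$, respectively. If $\rho$ commutes with $P$, then
\[
\Tr P\,\mathcal D[J]\rho=\Tr\rho\,QJ^\dagger PJQ-\Tr\rho\,PJ^\dagger QJP
\]
for any $J$, and therefore
\begin{equation}\label{eq:flow}
\Tr P\mathcal L\rho=\Tr\rho M_+-\Tr\rho M_- .
\end{equation}
The largest inflow and the smallest outflow will be measured by
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi_+&=r\|M_+\|+\mu(M_+),\\
\Phi_-&=\|M_-\|+r\mu(M_-).
\end{aligned}
\end{equation}
We define
\begin{equation}\label{eq:Rstar}
R_*=e^{2\epsilon_*}=\sup\frac{\Phi_+}{\Phi_-},
\end{equation}
where the supremum is over projectors of rank two on two qubits with $\Phi_->0$.

Equation (\ref{eq:M}) gives $\Tr M_+\leq r\Tr M_-$, so $\Phi_+\leq r^2\Phi_-$. The projector $I\otimes\ket0\bra0$ has $\Phi_+/\Phi_-=r$. Hence $r\leq R_*\leq r^2$.

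\begin{lemma}\label{lem:barrier}
Let $R\geq r$, and assume that $\Phi_+\leq R\,\Phi_-$ for every projector of even rank on $\mathbb C^D\otimes\mathbb C^2$. If $\sigma$ is $R$-separated, then no protocol leaves the set $\mathcal K=\{\rho:\rho\prec\sigma\otimes\rho_R\}$.
\end{lemma}

\begin{proof}
Gates preserve $\mathcal K$, so only equation (\ref{eq:master}) needs attention. Write $S_k=S_k(\sigma\otimes\rho_R)$. The set $\mathcal K$ is defined by the constraints $\Tr P\rho\leq S_k$, where $P$ has rank $k$ and $0<k<2D$. We first show that $\Tr P\mathcal L\rho\leq0$ whenever $\rho\in\mathcal K$ saturates the constraint for $P$.

Such a state is a mixture of conjugates of $\sigma\otimes\rho_R$, each of which must saturate the same constraint. By linearity, we may take $\rho$ to be one of them. The eigenvalues of $(r+1)\rho$ are then
\[
r\sigma_1\geq\sigma_1\geq r\sigma_2\geq\sigma_2\geq\cdots,
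\]
and the first $k$ of them belong to the range of $P$.

If $k=2a-1$, the eigenvalues on $P$ are at least $r\sigma_a$ and those on $Q$ are at most $\sigma_a$. Equation (\ref{eq:flow}) gives
\[
(r+1)\Tr P\mathcal L\rho\leq\sigma_a(\Tr M_+-r\Tr M_-)\leq0 .
\]
If $k=2a$, one eigenvalue on $P$ equals $\sigma_a$ and the others are at least $r\sigma_a$. One eigenvalue on $Q$ equals $r\sigma_{a+1}$ and the others are at most $\sigma_{a+1}$. Thus
\[
(r+1)\Tr P\mathcal L\rho\leq\sigma_{a+1}\Phi_+-\sigma_a\Phi_-\leq0 .
\]

Now add the term $\delta\,(I/2D-\rho)$ to equation (\ref{eq:master}), with $\delta>0$. At a saturated constraint the Hamiltonian does not contribute, because $[P,\rho]=0$. Since $S_k>k/2D$, we get $\Tr P\dot\rho<0$ there. Suppose that a solution first leaves $\mathcal K$ at time $t_0$. Then there are times $t_i\downarrow t_0$ and projectors $P_i$ of a fixed rank $k$ with
\[
\Tr P_i\rho(t_i)>S_k\geq\Tr P_i\rho(t_0).
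\]
A limit point $P$ of the $P_i$ saturates its constraint at $t_0$ and has $\Tr P\dot\rho(t_0)\geq0$, which is a contradiction. As $\mathcal K$ is closed, letting $\delta\to0$ proves the lemma.
\end{proof}

For two qubits, the hypothesis of the lemma holds with $R=R_*$ by definition. This gives our first theorem.

\begin{thm}\label{thm:two}
No-go theorem for two qubits under arbitrary control: Let a target qubit of polarization $\epsilon_T$ and the reset qubit start in the state $\rho_T\otimes\rho_R$. After any protocol,
\begin{equation}\label{eq:two}
\epsilon_T^{out}\leq\max(\epsilon_T,\epsilon_*).
\end{equation}
\end{thm}

\begin{proof}
Let $\sigma$ be a qubit state with polarization $\max(\epsilon_T,\epsilon_*)$. It is $R_*$-separated, and $\rho_T\otimes\rho_R\prec\sigma\otimes\rho_R$. The largest eigenvalue of the final target state is the expectation of a projector of rank two. By Lemma \ref{lem:barrier}, it is at most $S_2(\sigma\otimes\rho_R)=\sigma_1$.
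\end{proof}

For larger $D$, the projector $P$ can entangle the reset qubit with many levels at once. We now show that this does not increase $\Phi_+/\Phi_-$.

We first bring $P$ to a normal form. Adding a level to the computation element, with both of its reset states in $P$ or both in $Q$, only adds zero rows and columns to $B$, $C$ and $E$. If the rank of $P$ is even, we can therefore assume that both the rank and $D$ equal $2a$. The cosine-sine decomposition \cite{Bhatia} then provides orthonormal bases $\{x_j\}$ and $\{y_j\}$ of $\mathbb C^{2a}$, and numbers $1\geq\lambda_1\geq\dots\geq\lambda_{2a}\geq0$, such that the vectors
\begin{gather*}
\sqrt{\lambda_j}\,\ket{x_j}\ket0+\sqrt{\bar\lambda_j}\,\ket{y_j}\ket1,\\
-\sqrt{\bar\lambda_j}\,\ket{x_j}\ket0+\sqrt{\lambda_j}\,\ket{y_j}\ket1
\end{gather*}
form bases for the ranges of $P$ and $Q$, respectively. Let $\Lambda=\diag(\lambda_j)$ and $U_{ij}=\langle x_i|y_j\rangle$. The matrix $U$ is unitary, and every pair $(\Lambda,U)$ occurs. In these bases,
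\begin{equation}\label{eq:normal}
\begin{gathered}
B=\Lambda^{1/2}U\Lambda^{1/2},\qquad C=-\bar\Lambda^{1/2}U\bar\Lambda^{1/2},\\
E=-(\Lambda\bar\Lambda)^{1/2}.
\end{gathered}
\end{equation}
In particular, $\Tr BB^\dagger-\Tr CC^\dagger=2(\Tr\Lambda-a)$. Equations (\ref{eq:M}) and (\ref{eq:Phi}) then give
\begin{gather}
\Phi_+-r\Phi_-=r(r-1)\,\Theta,\label{eq:excess}\\
\Theta=2(\Tr\Lambda-a)-\mu(M_+)/r-\mu(M_-).\nonumber
\end{gather}

For two qubits we single out the projectors $P(h,l,q)$ with
\[
\Lambda=\begin{pmatrix}h&0\\0&l\end{pmatrix},\qquad
U=\begin{pmatrix}\sqrt q&\sqrt{\bar q}\\-\sqrt{\bar q}&\sqrt q\end{pmatrix},
\]
where $0\leq l\leq h\leq1$ and $0\leq q\leq1$. We mark their quantities with a tilde and write $g=h-l$. After changing the sign of one basis vector of $P$, we have
\begin{equation}\label{eq:Mtilde}
\begin{aligned}
\tilde M_+&=rN_B+N_C+\gamma N_E,\\
\tilde M_-&=N_B+rN_C+\gamma N_E,
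\end{aligned}
\end{equation}
where $N_E=\diag(h\bar h,\,l\bar l)$ and
\begin{align*}
N_B&=\begin{pmatrix}h(l+gq)&g\sqrt{hlq\bar q}\\ g\sqrt{hlq\bar q}&l(h-gq)\end{pmatrix},\\
N_C&=\begin{pmatrix}\bar h(\bar l-gq)&g\sqrt{\bar h\bar lq\bar q}\\ g\sqrt{\bar h\bar lq\bar q}&\bar l(\bar h+gq)\end{pmatrix}.
\end{align*}
For $s\in[0,1]$ and the unit vector $\psi_s=(\sqrt{\bar s},-\sqrt s)$, expanding gives
\begin{equation}\label{eq:psi}
\begin{gathered}
\ev{\psi_s}{N_B}=hl-gls+g\,\phi_s^2,\\
\phi_s=\sqrt{qh\bar s}-\sqrt{\bar qls}.
\end{gathered}
\end{equation}

We compare a general pair $(\Lambda,U)$ with one member of this family. Let $\Pi$ project onto the first $a$ coordinates, and set
\begin{equation}\label{eq:hlq}
\begin{gathered}
h=\lambda_a,\qquad l=\lambda_{a+1},\\
q=\max_{\|\xi\|=1}\|\Pi U\Pi\xi\|^2,\qquad\eta=\sum_{j>a+1}\lambda_j .
\end{gathered}
\end{equation}
The value of $q$ is unchanged by $U\to U^\dagger$. It is also unchanged by $\Pi\to\bar\Pi$, because in both cases $\sqrt{\bar q}$ is the smallest singular value of the square block $\bar\Pi U\Pi$.

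\begin{lemma}\label{lem:compare}
Assume that all $\lambda_j$ lie in $(0,1)$, and let $\zeta=(h+l\bar l)\eta$. With the parameters (\ref{eq:hlq}), we have $\Tr M_-\geq\Tr\tilde M_-$ and
\[
\mu(M_-)\geq\mu(\tilde M_-)+\zeta,\qquad\mu(M_+)\geq\mu(\tilde M_+)+r\zeta .
\]
\end{lemma}

\begin{proof}
Let $G$ be the positive diagonal matrix with
\[
G_j^2=\begin{cases}h/\lambda_j,&j\leq a,\\ \bar l/\bar\lambda_j,&j>a.\end{cases}
\]
It is a contraction, and $G_a=G_{a+1}=1$. Given a unit vector $v$, put $v'=Gv/\|Gv\|$ and $s=\|\Pi v'\|^2$. We treat the three terms of $M_\pm$ in turn, with this same value of $s$.

\emph{The $B$ term.} Let $N=BB^\dagger$. We claim that
\begin{gather}
\Tr N-\ev vN\geq\ev{\psi_s}{N_B}+\zeta,\label{eq:B1}\\
\Tr N\geq\Tr N_B.\label{eq:B2}
\end{gather}
The left side of (\ref{eq:B1}) is the sum of the squared distances of the columns of $B$ from the line through $v$. Applying $G$ to the columns and to the line cannot increase these distances. Hence
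\[
\Tr N-\ev vN\geq\Tr(XU\Lambda U^\dagger),
\]
where $K=G\Lambda^{1/2}$ and $X=K(I-\ket{v'}\bra{v'})K$. The diagonal matrix $K$ satisfies
\[
K_j^2=h\ \ (j\leq a),\qquad \bar l\lambda_j\leq K_j^2\leq l\ \ (j>a),
\]
and $K_{a+1}^2=l$. Let $F_m$ project onto the span of the first $m$ columns of $U$. With $\lambda_{2a+1}=0$,
\begin{equation}\label{eq:layers}
U\Lambda U^\dagger\geq gF_a+\sum_{m>a}(\lambda_m-\lambda_{m+1})F_m .
\end{equation}

Consider the terms with $m>a$. We have $0\leq X\leq hI$ and
\[
\Tr X\geq(ah+l+\bar l\eta)-(hs+l\bar s)=ah-gs+\bar l\eta .
\]
Since $I-F_m$ has rank $2a-m$, it follows that
\[
\Tr XF_m\geq(m-a)h-gs+\bar l\eta .
\]
The weights $\lambda_m-\lambda_{m+1}$ sum to $l$, and after multiplication by $m-a$ they sum to $l+\eta$. These terms therefore contribute at least $hl-gls+\zeta$.

By equation (\ref{eq:psi}), it remains to show that $\Tr XF_a\geq\phi_s^2$. Let $\chi$ be a unit vector in the range of $F_a$. The inequality
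\[
|\bra{v'}K\ket\chi|\leq\sqrt s\,\|\Pi K\chi\|+\sqrt{\bar s}\,\|\bar\Pi K\chi\|
\]
gives $\Tr XF_a\geq\ev\chi X\geq f(\chi)^2$, where
\[
f(\chi)=\sqrt{h\bar s}\,\|\Pi\chi\|-\sqrt s\,\|K\bar\Pi\chi\| .
\]
The largest possible value of $\|\Pi\chi\|^2$ is $q$. A maximizer $\chi_1$ has $\|K\bar\Pi\chi_1\|^2\leq l\bar q$, so $f(\chi_1)\geq\phi_s$. The range of $F_a$ has dimension $a$, so it also contains a unit vector $\chi_2$ whose last $a-1$ coordinates vanish. For this vector, $\|K\bar\Pi\chi_2\|^2=l\|\bar\Pi\chi_2\|^2\geq l\bar q$, so $f(\chi_2)\leq\phi_s$. One of the two vectors has $|f|\geq|\phi_s|$, which proves (\ref{eq:B1}).

The same two vectors show that $\Tr\Pi F_a\geq q$ and $(F_a)_{a+1,a+1}\geq\bar q$. Thus $\Tr\Lambda F_a\geq hq+l\bar q$. For $m>a$, the trace $\Tr\Lambda F_m$ is at least the sum of the $m$ smallest $\lambda_j$, which is at least $h+l$. Since $\Tr N=\Tr\Lambda U\Lambda U^\dagger$, equation (\ref{eq:layers}) yields
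\[
\Tr N\geq g(hq+l\bar q)+l(h+l)=2hl+g^2q .
\]
This is (\ref{eq:B2}). Replacing $U$ by $U^\dagger$ proves both inequalities for $N=B^\dagger B$ as well.

\emph{The $C$ term.} Replace $\Lambda$ by $\bar\Lambda$ and reverse the order of the coordinates. Apart from the relabeling, this leaves $G$, $v'$, $g$ and $q$ unchanged. It maps $(h,l,s)$ to $(\bar l,\bar h,\bar s)$ and $N_B$ to $N_C$. Dropping the nonnegative counterpart of $\zeta$, we obtain
\[
\Tr N-\ev vN\geq\ev{\psi_s}{N_C},\qquad\Tr N\geq\Tr N_C
\]
for $N=CC^\dagger$ and for $N=C^\dagger C$.

\emph{The $E$ term.} Let $N=\Lambda\bar\Lambda$. Clearly $\Tr N\geq\Tr N_E$. Because $\|Gv\|\leq1$ and $G_a=G_{a+1}=1$, we have $|v_a|^2\leq s$ and $|v_{a+1}|^2\leq\bar s$. Hence
\begin{align*}
\Tr N-\ev vN&=\sum_j(1-|v_j|^2)\lambda_j\bar\lambda_j\\
&\geq\bar s\,h\bar h+s\,l\bar l=\ev{\psi_s}{N_E}.
\end{align*}

Now add the three terms with the coefficients in equation (\ref{eq:M}), taking $v$ to be a top eigenvector of $M_-$ or of $M_+$. For a $2\times2$ matrix, $\mu$ is the smaller eigenvalue, so $\ev{\psi_s}{\tilde M_\pm}\geq\mu(\tilde M_\pm)$. The lemma follows.
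\end{proof}

\begin{lemma}\label{lem:reduce}
For every $D$ and every projector of even rank, $\Phi_+\leq R_*\Phi_-$. Moreover, with the matrices (\ref{eq:Mtilde}),
\begin{equation}\label{eq:formula}
R_*=\sup_{h,l,q}\ \frac{r\lambda_{\max}(\tilde M_+)+\lambda_{\min}(\tilde M_+)}{\lambda_{\max}(\tilde M_-)+r\lambda_{\min}(\tilde M_-)},
\end{equation}
where $0\leq l\leq h\leq1$, $0\leq q\leq1$ and $\tilde M_-\neq0$.
\end{lemma}

\begin{proof}
Call the right side $R_0$. We have $R_0\leq R_*$, and the choice $h=l=1$ shows that $R_0\geq r$. Both statements follow if $\Phi_+\leq R_0\Phi_-$ for every pair $(\Lambda,U)$. By continuity we may assume that all $\lambda_j$ lie in $(0,1)$. By equation (\ref{eq:excess}), there is nothing to prove unless $\Theta>0$.

First suppose that $a=1$ or $\bar h\leq l\bar l$. Then $\zeta\geq\eta$. Since $\Tr\Lambda-a\leq h+l-1+\eta$, Lemma \ref{lem:compare} gives $\Theta\leq\tilde\Theta$. It also gives $\Phi_-\geq\tilde\Phi_-$, because $\Phi_-=\Tr M_-+(r-1)\mu(M_-)$. If $\Theta>0$, then $\tilde\Phi_+>0$ and hence $\tilde\Phi_->0$. Equation (\ref{eq:excess}) now shows that $\Phi_+/\Phi_-\leq\tilde\Phi_+/\tilde\Phi_-\leq R_0$.

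Next suppose that $a\geq2$ and $\bar h>l\bar l$. We show that $\Theta\leq0$. For a top eigenvector $v$ of $BB^\dagger$, we have $\mu(BB^\dagger)=\Tr(YU\Lambda U^\dagger)$, where $Y=\Lambda^{1/2}(I-\ket v\bra v)\Lambda^{1/2}\geq0$. By interlacing, the $j$th largest eigenvalue of $Y$ is at least $\lambda_{j+1}$. The trace of a product of Hermitian matrices is at least the sum of the products of their eigenvalues in opposite order \cite{Bhatia}. With $i'=2a+2-i$, this gives
\begin{align*}
\mu(BB^\dagger)&\geq l^2+2\sum_{i=2}^a\lambda_i\lambda_{i'}\\
&=\Tr\Lambda-a+\bar\lambda_1-l\bar l+\sum_{i=2}^a(\lambda_i\lambda_{i'}+\bar\lambda_i\bar\lambda_{i'}).
\end{align*}
The term with $i=a$ is $h\lambda_{a+2}+\bar h\bar\lambda_{a+2}$. If $h\geq\frac12$, it is at least $\bar h$. If $h<\frac12$, it equals $\frac12+\frac12(1-2h)(1-2\lambda_{a+2})\geq\frac12$. In either case it exceeds $l\bar l$, so $\mu(BB^\dagger)\geq\Tr\Lambda-a$. Both $\mu(M_-)$ and $\mu(M_+)/r$ are at least $\mu(BB^\dagger)=\mu(B^\dagger B)$. Hence $\Theta\leq0$.
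\end{proof}

We can now extend Theorem \ref{thm:two} to any dimension and to the whole spectrum.

\begin{thm}\label{thm:general}
Exact purification limit: Let the initial state be $\sigma\otimes\rho_R$, with $D$ and $\sigma$ arbitrary. Among the $R_*$-separated spectra that majorize $\sigma$, there is one, $\hat\sigma$, that is majorized by all the others. Every reachable state satisfies
\begin{equation}\label{eq:general}
\rho\prec\hat\sigma\otimes\rho_R,
\end{equation}
and $\hat\sigma\otimes\rho_R$ is itself reachable.
\end{thm}

\begin{proof}
Appendix \ref{app:attain} shows that Algorithm \ref{alg} approaches a state $\hat\sigma\otimes\rho_R$ in which $\hat\sigma$ is $R_*$-separated and $\sigma\prec\hat\sigma$. Let $\sigma'$ be any spectrum with these two properties. By Lemmas \ref{lem:barrier} and \ref{lem:reduce}, every reachable state is majorized by $\sigma'\otimes\rho_R$. Taking $\sigma'=\hat\sigma$ gives (\ref{eq:general}). For general $\sigma'$ we obtain
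\[
S_a(\hat\sigma)=S_{2a}(\hat\sigma\otimes\rho_R)\leq S_{2a}(\sigma'\otimes\rho_R)=S_a(\sigma')
\]
for all $a$, that is, $\hat\sigma\prec\sigma'$.
\end{proof}

For $D=2$, this shows that the bound (\ref{eq:two}) is tight. With complete resets only, the limiting state is the least $r$-separated majorant of $\sigma$, for which an explicit construction is known \cite{RM,MS}. Theorem \ref{thm:general} says that the entire effect of arbitrary control on the limit is to replace $r$ by $R_*$.

\subsubsection*{Relaxation times and the HBAC limit}

Consider $n\geq2$ qubits, and let $\omega$ be the geometric spectrum with $\omega_j/\omega_{j+1}=R_*$. If $\sigma_j/\omega_j$ is monotone in $j$, then $\sigma_j-\omega_j$ changes sign at most once. It follows that $\omega$ is majorized by every $R_*$-separated spectrum, and that it majorizes every spectrum whose consecutive ratios are at most $R_*$.

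The latter class contains the usual initial states of HBAC, in which the computation qubits are uncorrelated and have polarizations at most $\epsilon_R$. Indeed, flipping a single bit strictly lowers any non-minimal eigenvalue of such a state, by a factor of at most $r$. For these states, $\hat\sigma=\omega$.

The largest eigenvalue of any one qubit is then at most $S_D(\omega\otimes\rho_R)=S_{D/2}(\omega)$. The leading qubit of the sorted state attains this value. The two halves of $\omega$ have weights in the ratio $R_*^{D/2}$, so the exact cooling limit is
\begin{equation}\label{eq:limit}
\epsilon_T^\infty=2^{n-2}\epsilon_* .
\end{equation}
It remains to compare $\epsilon_*$ with $\epsilon_R$.

\begin{thm}\label{thm:threshold}
Threshold and maximal gain: For every $\epsilon_R>0$,
\begin{enumerate}
\item[(i)] $\epsilon_*=\epsilon_R$ if $T_2\leq\frac43T_1$;
\item[(ii)] $\epsilon_*>\epsilon_R$ if $T_2>\frac43T_1$;
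\item[(iii)] $\sinh\epsilon_*\leq\sqrt{3/2}\,\sinh\epsilon_R$ for all $T_2\leq2T_1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:reduce}, we only need the projectors $P(h,l,q)$, and we drop the tildes. By equation (\ref{eq:T2}), the condition $T_2\leq\frac43T_1$ means $\gamma\geq(r+1)/2$. Lowering $\gamma$ cannot decrease $\Theta$ or increase $\Phi_-$. Equation (\ref{eq:excess}) thus shows that $R_*$ is non-increasing in $\gamma$.

(i) The off-diagonal entries of $M_\pm$ are nonnegative. The smaller eigenvalues of $M_-$ and $M_+$ are therefore attained at vectors $\psi_s$ and $\psi_{s'}$, for some $s$ and $s'$. We discard $N_C\geq0$, and use equation (\ref{eq:psi}) together with $\ev{\psi_s}{N_E}\geq sl\bar l\geq gls$ and $hl\geq h+l-1$. This gives
\[
\Theta\leq gl\Big(s+s'-\gamma s-\frac\gamma r s'\Big)-g(\phi_s^2+\phi_{s'}^2).
\]
Since $1/\gamma+r/\gamma\leq2$, the Cauchy--Schwarz inequality gives $\gamma s+\gamma s'/r\geq\frac12(\sqrt s+\sqrt{s'})^2$. Hence
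\begin{equation}\label{eq:thr}
\Theta\leq g\Big[\frac l2(\sqrt s-\sqrt{s'})^2-\phi_s^2-\phi_{s'}^2\Big].
\end{equation}
Now $\phi_s$ is the inner product of $\psi_s$ with the vector $(\sqrt{qh},\sqrt{\bar ql})$, whose squared length is at least $l$. The smaller eigenvalue of $\ket{\psi_s}\bra{\psi_s}+\ket{\psi_{s'}}\bra{\psi_{s'}}$ is
\[
1-\langle\psi_s|\psi_{s'}\rangle=\tfrac12\|\psi_s-\psi_{s'}\|^2\geq\tfrac12(\sqrt s-\sqrt{s'})^2 .
\]
So the bracket in (\ref{eq:thr}) is not positive, and $R_*=r$.

(ii) By monotonicity, we may assume $0<\gamma<(r+1)/2$. Take $h=1$, $l=\frac12$ and small $q$. Then $N_C=\diag(0,q/4)$, $N_E=\diag(0,1/4)$ and
\[
N_B=\begin{pmatrix}\frac12+\frac q2&\sqrt{q\bar q/8}\\ \sqrt{q\bar q/8}&\frac12-\frac q4\end{pmatrix}.
\]
Expanding the smaller eigenvalues gives
\begin{align*}
\mu(M_-)&=\tfrac12+\tfrac q2(1-1/\gamma)+O(q^2),\\
\mu(M_+)/r&=\tfrac12+\tfrac q2(1-r/\gamma)+O(q^2).
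\end{align*}
Therefore
\[
\Theta=\frac q2\Big(\frac{r+1}{\gamma}-2\Big)+O(q^2),
\]
which is positive for small $q>0$. Thus $R_*>r$.

(iii) By monotonicity, we may assume $\gamma=0$. Define
\[
u=\sqrt{hl}+\sqrt{\bar h\bar l},\quad p=\sqrt{hl}-\sqrt{\bar h\bar l},\quad x=g\sqrt q .
\]
These satisfy $|p|\leq u\leq1$, $up=h+l-1$ and $(1-u^2)(1-p^2)=g^2$. Up to common positive factors,
\begin{gather*}
M_\pm=(1\pm z)N_B+(1\mp z)N_C,\\
\Phi_\pm=\Tr M_\pm\pm z\Delta_\pm,
\end{gather*}
where $\Delta_\pm$ is the gap between the two eigenvalues of $M_\pm$. The diagonal entries of $M_\pm$ differ by $2gq(up\pm z)$, and the off-diagonal entry is $g\sqrt{q\bar q}\,(u\pm zp)$. We find
\begin{equation}\label{eq:exact}
\begin{aligned}
\Tr M_\pm&=u^2+p^2+2x^2\pm2zup,\\
\Delta_\pm^2&=4x^2\big[(u\pm zp)^2+q(1-p^2)(z^2-u^2)\big].
\end{aligned}
\end{equation}
Because $z^2-u^2\leq z^2(1-u^2)$, we have $\Delta_\pm\leq2xA_\pm$, where $A_\pm=\sqrt{(u\pm zp)^2+z^2x^2}$. Put $\kappa=\sqrt{(1-z^2)(p^2+2x^2)}$. If $\kappa=0$, then $\Phi_+=\Phi_-$. Otherwise, completing the squares gives
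\[
\frac{\Phi_+}{\Phi_-}\leq\frac{(A_++zx)^2+\kappa^2}{(A_--zx)^2+\kappa^2}.
\]
Call the right side $e^{2\epsilon}$, and write $A_\pm\pm zx=y\pm d$. Then
\[
\tanh\epsilon=\frac{2yd}{y^2+d^2+\kappa^2}\leq\frac{|d|}{\sqrt{d^2+\kappa^2}},
\]
so that $\sinh\epsilon\leq|d|/\kappa$. The triangle inequality gives $|A_+-A_-|\leq2z|p|$, and therefore
\[
|d|\leq z(|p|+x)\leq z\sqrt{\tfrac32(p^2+2x^2)} .
\]
We conclude that $\sinh\epsilon\leq\sqrt{3/2}\,z/\sqrt{1-z^2}$, which is the claim.
\end{proof}

By the convexity of $\sinh$, part (iii) implies that no protocol can exceed
\begin{equation}\label{eq:universal}
\epsilon_T=\sqrt{3/2}\;2^{n-2}\epsilon_R,
\end{equation}
whatever the relaxation times. Appendix \ref{app:high} shows that $\epsilon_*/\epsilon_R\to\sqrt{3/2}$ for $T_2=2T_1$ as $\epsilon_R\to0$. The constant is therefore optimal, and in this regime the true limit lies about $22\%$ above the HBAC limit for every $n$.

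The gain requires coherence. On diagonal states, a waiting period acts as a mixture of the identity and a complete reset, so permutations and waiting cannot outperform the PPA. A similar mixing argument, with dephasing included, covers all protocols when $T_2\leq T_1$. Part (i) shows that the no-go theorem persists beyond that range, and part (ii) shows that it persists no further than $\frac43T_1$.

\subsection*{Conclusion}

We determined how far a system can be purified by unitary control and one thermally relaxing qubit. The problem in any dimension reduces to a two-qubit problem, whose value is given by equation (\ref{eq:formula}). For $T_2\leq\frac43T_1$, the no-go theorem of \cite{Raeisi} holds for all protocols, and no control can cool further than the PPA. For longer $T_2$, the unitarity of the compression is not enough to enforce the HBAC limit, which then also relies on the completeness of the reset. Interrupting the reset raises the limit by a factor of up to $\sqrt{3/2}$.

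Our upper bounds assume that the control does not alter the dissipator in equation (\ref{eq:master}). The protocols that attain them use only fast gates separated by free relaxation. We have not optimized their duration. It also remains open what replaces $\epsilon_*$ when several qubits, or a multi-level reset element, relax during the control.

\appendix

\section{Lower bound at high temperature}\label{app:high}

Let $\gamma=0$, and choose
\[
\sqrt l=\tfrac\delta2(\sqrt6+2),\quad\sqrt{\bar h}=\tfrac\delta2(\sqrt6-2),\quad q=\delta^2 .
\]
As $\delta\to0$, we have $(u,p,x)/\delta\to(\sqrt6,2,1)$. Taking this limit in equation (\ref{eq:exact}) at fixed $z$ gives
\begin{equation}
R_*\geq\frac{6+2\sqrt6\,z+z\sqrt{(\sqrt6+2z)^2+z^2}}{6-2\sqrt6\,z-z\sqrt{(\sqrt6-2z)^2+z^2}}
\end{equation}
at every temperature. The right side is $1+\sqrt6\,z+O(z^2)$, so $\epsilon_*\geq\sqrt{3/2}\,\epsilon_R-O(\epsilon_R^2)$. Together with Theorem \ref{thm:threshold}(iii), this proves that $\epsilon_*/\epsilon_R\to\sqrt{3/2}$.

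\section{Attaining the bounds}\label{app:attain}

Fix $1<R<R_*$, and choose a two-qubit projector $P$ of rank two with $\Phi_+>R\,\Phi_->0$. Identify the first qubit with levels $j$ and $j+1$ of the computation element. Let $V$ map $\ket{j}\ket0$ and $\ket{j}\ket1$ to the eigenvectors of $M_-$ with the smaller and the larger eigenvalue, respectively. Let it map $\ket{j+1}\ket0$ and $\ket{j+1}\ket1$ to the eigenvectors of $M_+$ with the larger and the smaller eigenvalue, respectively.

Consider one round of Algorithm \ref{alg}, just before the final diagonalization. Only the populations of levels $j$ and $j+1$ have changed. By linearity, the amount moved from level $j+1$ to level $j$ is $\alpha\sigma_{j+1}-\beta\sigma_j$, where $\alpha$ and $\beta$ do not depend on $\sigma$ or $j$. The gate $V$ maps level $j$ onto the range of $P$, so equation (\ref{eq:flow}) gives
\[
\alpha=\frac{\tau\,\Phi_+}{r+1}+O(\tau^2),\qquad\beta=\frac{\tau\,\Phi_-}{r+1}+O(\tau^2).
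\]
We fix $\tau>0$ small enough that $\alpha>R\beta>0$. Each round then moves at least
\[
\alpha(\sigma_{j+1}-\sigma_j/R)>\alpha\delta .
\]

By Ky Fan's principle, no partial sum $S_k(\sigma)$ decreases in a round, and $S_j(\sigma)$ grows by more than $\alpha\delta$. The partial sums are bounded by one, so the algorithm stops after at most $D/(\alpha\delta)$ rounds. Its output majorizes the input and satisfies $\sigma_{j+1}\leq\sigma_j/R+\delta$ for all $j$.

Finally, let $\delta\to0$ and $R\to R_*$, and take a limit point $\hat\sigma$ of the outputs. It is $R_*$-separated, it majorizes the initial spectrum, and $\hat\sigma\otimes\rho_R$ is reachable. These are the properties used in the proof of Theorem \ref{thm:general}.

\end{document}
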